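# Brauer groups of stacks with good moduli spaces, and an equivariant Gabber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin computed the cohomological Brauer group of a torsion $\mathbb G_m$-gerbe and deduced that the equality $\mathrm{Br}=\mathrm{Br}'$ passes from the base to the gerbe. We extend his exact sequence to all finitely presented good moduli spaces with affine diagonal. For torus quotients, we show that his surjectivity statement holds after an explicit flat cover. We then prove that $\mathrm{Br}=\mathrm{Br}'$ for $[\operatorname{Spec}A/G]$, for every linearly reductive group $G$ over a field and every $G$-algebra $A$.

## 1. Introduction

For an algebraic stack $X$, let $\mathrm{Br}(X)$ be the Azumaya Brauer group and put $\mathrm{Br}'(X)=H^2(X,\mathbb G_m)_{\rm tors}$. Shin [S1] proved that a $\mathbb G_m$-gerbe $X$ with torsion class over a scheme $S$ satisfies
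$$\mathrm{Br}'(X)=\operatorname{coker}\big(H^0(S,\mathbb Z)\xrightarrow{1\mapsto[X]}\mathrm{Br}'(S)\big).$$
As an application, $\mathrm{Br}=\mathrm{Br}'$ for $S$ implies the same for $X$. Such a gerbe is a basic example of a good moduli space morphism. We treat the general case, in which stabilizers may jump and be nonabelian.

### Previous results

* Meier [Me] and Achenjang [Ac] proved $R^2\pi_*\mathbb G_m=0$ for the coarse space map $\pi$ of a "locally Brauerless" tame stack. Here the stabilizers are finite.
* Lopez [Lo] computed $H^2(BG,\mathbb G_m)$ for $G$ semisimple over an algebraically closed field.
* Shin [S2] showed that $\mathrm{Br}=\mathrm{Br}'$ passes from $S$ to $BD_S$ for diagonalizable $D$, and to $B\mathrm{GL}_{n,S}$ for noetherian normal $S$.
* Mathur (see [S2, §5]) showed that, on a noetherian stack with affine diagonal and a good moduli space, twisted vector bundles extend from geometric fibres to étale neighbourhoods. Thus torsion classes are Azumaya *étale locally* on the moduli space.
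* Globally, $\mathrm{Br}=\mathrm{Br}'$ holds for schemes with an ample line bundle (Gabber [Ga1, dJ]). It also holds for stacks with a finite flat cover by such a scheme, as in [KV], and for certain low-dimensional tame stacks [Ma]. Recent results on gerbes and abelian torsors are in [BHM, OO, GHM]. Shin [S2, §1] notes that the finite cover argument has no known substitute for positive-dimensional stabilizers.

### New results

Let $\pi:X\to M$ be a good moduli space of finite presentation with affine diagonal, where $M$ is any algebraic space. By a geometric point $m$ of $M$ we mean an algebraic closure of a residue field of an étale chart. Let $H_m$ be the stabilizer of the unique closed point of the fibre $X_m$. Put $\mathcal X=R^1\pi_*\mathbb G_m$, and let $H^2(X,\mathbb G_m)_0$ be the group of classes that vanish on every $BH_m$.

**Theorem A.** *For $q=1,2$, restriction is an isomorphism*
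$$(R^q\pi_*\mathbb G_m)_m\cong H^q(BH_m,\mathbb G_m).$$
*Thus $\mathcal X_m=\operatorname{Hom}(H_m,\mathbb G_m)$, and there is an exact sequence*
$$\operatorname{Pic}X\to H^0(M,\mathcal X)\xrightarrow{\delta}H^2(M,\mathbb G_m)\to H^2(X,\mathbb G_m)_0\to H^1(M,\mathcal X)\to H^3(M,\mathbb G_m).$$
*If all $H^2(BH_m,\mathbb G_m)$ vanish and $H^1(M,\mathcal X)$ is torsion-free, then $\mathrm{Br}'(X)=(\operatorname{coker}\delta)_{\rm tors}$.*

For a $\mathbb G_m$-gerbe, $\mathcal X=\mathbb Z$, $\delta(1)=[X]$, and $H^1(M,\mathbb Z)$ is torsion-free [S1, §2 and Appendix]. So Shin's theorem is a special case. Theorem A goes beyond Mathur's lemma in three ways: it replaces the fibre by a single stabilizer, it proves surjectivity, and it needs no noetherian hypothesis.

The map $\mathrm{Br}'(M)\to\mathrm{Br}'(X)$ is not surjective in general. For torus quotients the obstructions can be killed.

**Theorem B.** *Let $S$ be a noetherian scheme with an ample line bundle. Let a split torus $T$ act over $S$ on an affine $S$-scheme $U$ of finite type. Put $X=[U/T]$ and let $\alpha\in\mathrm{Br}'(X)$. There is a morphism $h:X'\to X$, composed of finite locally free surjections and gerbes banded by finite diagonalizable groups, such that $X'$ has a good moduli space $M'$ and $h^*\alpha$ comes from $\mathrm{Br}'(M')$. Moreover, $\alpha\in\mathrm{Br}(X)$.*

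Our main global result is the following.

**Theorem C.** *Let $G$ be a linearly reductive algebraic group over a field $k$, acting on a $k$-scheme $U$. Then $\mathrm{Br}([U/G])=\mathrm{Br}'([U/G])$ in each of these cases:*

1. *$U$ is affine.*
2. *$G^\circ$ is of multiplicative type (automatic if $\operatorname{char}k>0$), and $U$ is of finite type with a quasi-projective good quotient.*

There is no hypothesis on singularities, on stabilizers, or on the order of the class. For trivial $G$ these are Gabber's theorems, which we use. To my knowledge, Theorem C is new even for $G=\mathbb G_m$. I do not prove case 2 for nonabelian $G^\circ$.

The quotient hypothesis cannot be dropped. Following Mathur's example in [S1, §5], take a connected $S$ with a non-torsion class $\beta\in H^2(S,\mathbb G_m)$, and let $X$ be the gerbe of $2\beta$. Then $\beta|_X$ is 2-torsion. It is not Azumaya, because a weight component of a twisted bundle on $X$ would be a bundle on $S$ twisted by an odd multiple of $\beta$.

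## 2. Conventions and cited results

We use the basic properties of good moduli spaces [Al]. They commute with base change and are closed maps. Closed points of fibres have linearly reductive stabilizers. In the noetherian case, pushforward preserves coherence.

If the moduli space and the diagonal are affine, quasi-coherent sheaves have no higher cohomology. Vector bundles are then projective objects, and perfect complexes are compact [HR].

Let $Y\to X$ be the $\mathbb G_m$-gerbe of a class $\alpha$. If $X\to M$ is as in Theorem A, so is $Y\to M$. A *twisted* sheaf is a sheaf on $Y$ of inertial weight one. The class $\alpha$ vanishes if and only if there is a twisted line bundle. It is Azumaya if and only if there is a twisted vector bundle of nowhere zero rank. By pushforward, being Azumaya descends along finite locally free surjections.

We also use the following results.

**(F1)** [AHR2, §6; Theorem 13.1 in early versions] If $X\to\operatorname{Spec}R$ is as in Theorem A and $R$ is henselian local, then $X\cong[\operatorname{Spec}B/\mathrm{GL}_n]$. In particular, finite type quasi-coherent sheaves on $X$ are quotients of vector bundles.

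**(F2)** [AHR1, Theorems 1.2 and 4.12] Let $Y$ be smooth of finite type over $\mathbb C$, with affine diagonal and good moduli space $M$. Let $y$ be a closed point with stabilizer $H$ and normal space $N$. There are an affine étale neighbourhood $M'$ of the image of $y$ and an étale map $M'\to N/\!/H$ such that $Y_{M'}\cong[N/H]\times_{N/\!/H}M'$, with $y$ corresponding to $0$.

**(F3)** [Ga2] For an affine henselian pair, the étale cohomology of a torsion sheaf is unchanged by restriction to the closed subscheme.

**(F4)** (Gabber; [St, 02LH]) An étale cover of an affine scheme is refined by a Zariski cover after base change along some finite locally free surjection.

## 3. Proof of Theorem A

The next lemma is a variant of the deformation results in [AHR2]. The proof of (c) follows Elkik's method [El].

**Lemma 3.1.** *Let $Z=[\operatorname{Spec}B/\mathrm{GL}_n]$ have good moduli space $\operatorname{Spec}R$, with $R$ henselian local. Let $Z_0\subset Z$ be a nonempty closed substack.*

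*(a) Every nonempty closed substack meets $Z_0$. In particular, $Z$ is connected.*

*(b) Restriction to $Z_0$ is bijective on isomorphism classes of vector bundles.*

*(c) Let $W$ be smooth over $Z$ and closed in a vector bundle $\mathbb E\to Z$. Then every section of $W$ over $Z_0$ extends to $Z$.*

*Proof.* (a) If $I,J$ are proper ideal sheaves, then $\Gamma(I+J)=\Gamma(I)+\Gamma(J)$ lies in the maximal ideal of $R$.

(b) An isomorphism over $Z_0$ lifts to a homomorphism, which is invertible by (a). Any bundle on $Z_0$ is a quotient, hence a summand, of $E|_{Z_0}$ for some bundle $E$ on $Z$. Lift the corresponding idempotent to $\varphi\in\operatorname{End}E$. By Cayley–Hamilton, $R[\varphi]$ is finite over $R$, hence a product of local rings. Idempotents in its quotients therefore lift. The image of the lifted idempotent is the required bundle.

(c) Since $W$ is affine over $Z$, the surjection from $\mathbb E|_W$ to the normal bundle $\mathbb N$ splits. The resulting map $\mathbb N\to\mathbb E$, $(w,v)\mapsto w+v$, is étale along the zero section. Lift the given section to a section of $\mathbb E$, and pull back $\mathbb N\to\mathbb E$ along it. After shrinking, we obtain a quasi-affine étale morphism $P\to Z$, a map $P\to W$, and a section $\sigma$ of $P$ over $Z_0$ lifting the given one. It suffices to extend $\sigma$.

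By Zariski's main theorem, $P$ is open in the normalization $\bar P$ of $Z$ in $P$. (Normalization commutes with smooth base change.) The image of $\sigma$ is open and closed in $\bar P\times_ZZ_0$. Lift its idempotent to some $b\in\Gamma(\bar P,\mathcal O)$.

For large $j$, the section $b^j$ lies in the $\mathcal O_Z$-span of $1,\dots,b^{j-1}$. By exactness of $\Gamma$, the ring $R[b]$ is finite over $R$, so the idempotent lifts to an idempotent. This cuts out $P_1\subset\bar P$ with $P_1\times_ZZ_0=\sigma(Z_0)$. The image of $P_1\setminus P$ in $Z$ is closed and misses $Z_0$, so it is empty. Hence $P_1\to Z$ is finite étale of degree one. ∎

**Proposition 3.2.** *Let $X\to\operatorname{Spec}R$ be as in Theorem A, with $R$ henselian local. Let $X_0$ be the reduced closed point of $X$. Then $H^q(X,\mathbb G_m)\cong H^q(X_0,\mathbb G_m)$ for $q=1,2$.*

*Proof.* By (F1), Lemma 3.1 applies to $X$ and to every $\mathbb G_m$-gerbe $Y$ over $X$. Part (b) for $X$ gives the case $q=1$. Part (b) for $Y$ lifts a twisted line bundle from $Y|_{X_0}$. The lift is twisted because $Y$ is connected. This gives injectivity for $q=2$.

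For surjectivity, let $Y_0$ be a $\mathbb G_m$-gerbe over $X_0$. By (F1) over the residue field, $Y_0$ has a faithful vector bundle. Its inertial weights generate $\mathbb Z$, so a tensor product of weight components and their duals is a nonzero twisted bundle. Hence $[Y_0]$ is the class of an Azumaya algebra $\mathcal A_0$, say of rank $d^2$.

Lift the underlying bundle of $\mathcal A_0$ to a bundle $\mathcal A$ on $X$, and let $W\to X$ parametrize Azumaya algebra structures on $\mathcal A$. Locally $W$ is $\mathrm{GL}_{d^2}/\mathrm{PGL}_d$, so it is smooth. It is closed in a vector bundle: record the multiplication, the unit, and the inverse of the determinant of $\mathcal A\otimes\mathcal A^{\rm op}\to\mathcal End\,\mathcal A$. By Lemma 3.1(c), the algebra $\mathcal A_0$ lifts. ∎

*Proof of Theorem A.* The stalk at $m$ is $H^q(X_R,\mathbb G_m)$, where $R$ is the strict henselization. Let $k$ be its residue field. By Proposition 3.2, the stalk equals $H^q(X_k,\mathbb G_m)$, and $H^q(X_{\bar k},\mathbb G_m)=H^q(BH_m,\mathbb G_m)$. It remains to prove invariance under a finite purely inseparable extension $k'/k$.

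The rings $R_p=k'^{\otimes_k(p+1)}$ are artinian local with residue field $k'$. Consider the flat descent spectral sequence
$$E_1^{pq}=H^q(X_{R_p},\mathbb G_m)\Rightarrow H^{p+q}(X_k,\mathbb G_m).$$
By Proposition 3.2, rows 1 and 2 come from the constant cosimplicial groups $H^q(X_{k'},\mathbb G_m)$. Row 0 is $R_\bullet^\times$, which computes $H^*(k,\mathbb G_m)$ and so is exact in positive degrees. Hence $E_2^{pq}=0$ for $p>0$ and $q\le2$, which proves invariance.

The exact sequence now follows from the Leray spectral sequence and $\pi_*\mathbb G_m=\mathbb G_m$. The last assertion follows by taking torsion subgroups. ∎

**Remark 3.3.** Let $G$ be split connected reductive with simply connected derived group, and let $R$ be strictly henselian. A class in $H^2(BG_R,\mathbb G_m)$ is a central extension $E$ of $G$ by $\mathbb G_m$. The central isogeny $E_{\rm der}\to G_{\rm der}$ is an isomorphism. So $\mathbb G_m$ embeds in the split torus $E/E_{\rm der}$, and the extension splits.

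Consequently, the formula $\mathrm{Br}'(X)=(\operatorname{coker}\delta)_{\rm tors}$ also holds for gerbes banded by such a $G$ in every characteristic, with $\mathcal X$ the constant sheaf of characters of $G$. Also, $H^2(X,\mathbb G_m)_0=H^2(X,\mathbb G_m)$ in Theorem A whenever the $H_m$ are products of general linear groups. This applies to moduli of semistable sheaves in characteristic zero.

## 4. Proof of Theorem B

We imitate the use of multiplication by $n$ on abelian schemes [Ho1, GHM]. Choose $n>0$ with $n\alpha=0$.

**Step 1: coordinates.** We may assume there is an equivariant monomorphism $U\to\mathbb A^d_S$, where $T=\mathbb G_m^r$ acts diagonally with weights $w_1,\dots,w_d$.

To arrange this, let $L$ be ample on $S$. Replace $(U,T)$ by $(U\times_SL^\times,T\times\mathbb G_m)$, which leaves $X$ unchanged. Choose finitely many homogeneous coherent subsheaves $\mathcal A_j$ generating the original $\mathcal O_S$-algebra of $U$. For $e\gg0$, take as coordinates generating sections of $L^e$, $L^{e+1}$ and the $\mathcal A_j\otimes L^e$. The first two families determine the point of $L^\times$, and the rest then determine the point of $U$.

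**Step 2: the root cover.** Let $U'$ be the pullback of $U$ along the map $(y_i)\mapsto(y_i^n)$ of $\mathbb A^d_S$. Let $T$ act by $t(u,y)=(t^nu,ty)$. We get
$$X'=[U'/T]\longrightarrow X\times_{BT,[n]}BT\longrightarrow X.$$
The first map is a finite locally free surjection, and the second is a $\mu_n^r$-gerbe. The map $U'\to\mathbb A^d_S$ is again an equivariant monomorphism, so the construction can be iterated. The good moduli spaces $M$ of $X$ and $M'$ of $X'$ are affine over $S$. Let $g:M'\to M$ be the induced map.

A geometric point $(u,y)$ and its image $u$ have the same stabilizer $D=\bigcap_{y_i\ne0}\ker w_i$. The induced map $D\to D$ is the $n$-th power map.

This map acts as $n$ on $H^1(BD,\mathbb G_m)$ and as $n^2$ on $H^2(BD,\mathbb G_m)$. Indeed, the latter group classifies central extensions of $D$ by $\mathbb G_m$. A commutative extension is diagonalizable and splits, so an extension is determined by its bilinear commutator pairing.

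Put $\mathcal B=R^2\pi_*\mathbb G_m$, and use primes for the sheaves attached to $X'$. By Theorem A for $X'$, the maps
$$g^{-1}\mathcal X[n]\to\mathcal X'[n],\qquad g^{-1}(\mathcal X/n)\to\mathcal X'/n,\qquad g^{-1}\mathcal B[n]\to\mathcal B'[n]\tag{1}$$
vanish on stalks, so they are zero.

**Step 3: killing the obstruction.** Interpret $\mu_n$ as the complex $[\mathbb G_m\xrightarrow{n}\mathbb G_m]$ in degrees 0 and 1, and lift $\alpha$ to $a\in H^2(X,\mu_n)$. Put $C=(\tau_{\ge1}R\pi_*\mathbb G_m)\otimes^L\mathbb Z/n[-1]$. There is a natural exact sequence
$$H^2(M,\mu_n)\to H^2(X,\mu_n)\to H^2(M,C).$$
The complex $C$ lies in degrees $\ge1$. We have $\mathcal H^1(C)=\mathcal X[n]$ and an exact sequence
$$0\to\mathcal X/n\to\mathcal H^2(C)\to\mathcal B[n]\to0.$$
So $H^2(M,C)$ has a natural three-step filtration whose graded pieces inject into $H^0(\mathcal B[n])$, $H^0(\mathcal X/n)$ and $H^1(\mathcal X[n])$. By (1), each root cover moves a class one step down this filtration. After three root covers, $a$ comes from the good moduli space. This proves the first assertion.

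**Step 4: descent.** That moduli space has an ample line bundle, so the pullback of $\alpha$ is Azumaya by Gabber's theorem. It remains to descend a twisted bundle along one root cover.

Push it forward along the finite map, and decompose the result by characters of $\mu_n^r$. Each character extends to $T$. Tensor each summand with a line bundle from $BT$ of the opposite character. The sum has trivial $\mu_n^r$-action, so it descends to a twisted bundle of nowhere zero rank for $\alpha$. ∎

*Proof of Theorem C when $G^\circ$ is of multiplicative type.* In case 1, a limit argument reduces us to $U$ of finite type, hence to case 2. Over a finite extension $k'/k$, the group $G$ contains a split torus $T$ with $G_{k'}/T$ finite. Then $[U_{k'}/T]\to[U/G]$ is a finite locally free surjection, and Theorem B applies. By Nagata's theorem, this covers positive characteristic. ∎

## 5. Three lemmas on representations

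From now on we work over $\mathbb C$. Let $H$ be a reductive group, possibly disconnected, with a fixed maximal torus. For a representation $V$, we use the following notation:

* $P(V)$ is the convex hull of its weights.
* $V^\sharp$ is the sum of the finitely many irreducible representations whose weights lie in $P(V)$.
* $\Lambda V$ is its total exterior algebra.

We write $\langle F\rangle$ for the thick subcategory generated by a perfect complex $F$.

The first lemma uses the classical limit of representations, as in Berezin quantization; compare [Si]. Let $G=\mathrm{GL}_r$, with diagonal torus $T$. Let $L_k$ be the irreducible representation of highest weight $k\omega$, where $\omega=(r,\dots,1)$.

**Lemma 5.1.** *Let $H\to G$ be a homomorphism and $v$ a virtual representation of $H$. Suppose that the image of $v$ in $K_0^H(G/T)$ is the class of a vector bundle. Then $v\cdot[L_k]$ is the class of a representation for all $k\gg0$.*

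*Proof.* Write $v=[V_+]-[V_-]$. On the affine variety $G/T$, exact sequences of equivariant bundles split, and every such bundle is a summand of some $V\otimes\mathcal O$. After adding one representation to both $V_\pm$, we therefore have equivariant maps $\varphi:V_-\otimes\mathcal O\to V_+\otimes\mathcal O$ and $\psi$ in the opposite direction with $\psi\varphi=1$.

Identify $G/T$ with the coadjoint orbit of $\omega$. Its ideal in $\operatorname{Sym}\mathfrak g$ is generated by the $c_j-c_j(\omega)$, where the $c_j$ are the coefficients of the characteristic polynomial. Lift $\varphi,\psi$ to $H$-invariant matrices over $\operatorname{Sym}\mathfrak g$.

Define a $G$-equivariant linear map $Q_k:\operatorname{Sym}\mathfrak g\to\operatorname{End}L_k$ as $k^{-d}$ times symmetrization in degree $d$. For a $U(r)$-invariant norm, each element of $\mathfrak g$ acts on $L_k$ with norm $O(k)$. By Poincaré–Birkhoff–Witt, for fixed $f,f'$,
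$$Q_k(f)=O(1),\qquad Q_k(ff')-Q_k(f)Q_k(f')=O(1/k).$$
The operator $Q_k(c_j)$ is scalar. Evaluating it on a highest weight vector gives $Q_k(c_j)=c_j(\omega)+O(1/k)$.

The entries of $\psi\varphi-1$ lie in the ideal of the orbit, so $Q_k(\psi)Q_k(\varphi)=1+O(1/k)$. Thus the $H$-map $Q_k(\varphi):V_-\otimes L_k\to V_+\otimes L_k$ is injective for large $k$. ∎

The second lemma is an analogue of the determinant trick for integral closures of ideals.

**Lemma 5.2.** *Suppose $P(V')\subset P(V)$, and put $F=\operatorname{Hom}(V,V')$. There is an $m$ such that, for every representation $E$ containing $F^{\oplus m}$, each irreducible constituent of $V'\otimes\Lambda E$ occurs in $V\otimes\Lambda E$.*

*Proof.* Let $Z$ be the closure, in the Grassmannian of $F\oplus F$, of the graphs of the elements $h\in H$. Let $\mathcal S$ be the tautological subbundle. We claim that
$$\mathcal S\otimes V\to\mathcal O_Z\otimes V',\qquad(x,y)\otimes v\mapsto x(v),\tag{2}$$
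is surjective.

The locus of surjectivity is $H\times H$-stable. By the Cartan decomposition of $H(\mathbb C((t)))$, every point of $Z$ is a translate of the limit at $t=0$ of the graphs of $\lambda(t)$, for some cocharacter $\lambda$. At such a limit point, every $x\in F$ of nonnegative $\lambda$-weight occurs as a first coordinate.

Choose a weight basis of $V$ and a member $v$ of least weight. Every weight vector $v'\in V'$ has weight at least that of $v$. So $x=v'\otimes v^*$ has nonnegative weight, and $x(v)=v'$. This proves the claim.

For large $m$, the map (2) twisted by $\mathcal O(m)$ is surjective on global sections, and $H^0(Z,\mathcal O(m))$ is spanned by monomials in the Plücker coordinates. Write $C(V)\subset\mathcal O(H)$ for the space of matrix coefficients of $V$. The Plücker coordinates of a graph are the minors of $h$ acting on $F$. So $H^0(Z,\mathcal O(m))$ pulls back to $C_m=C(\Lambda(F^{\oplus m}))$.

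Given $f\in C_m$ and $v'\in V'$, we can therefore write $f(h)v'=\sum_jx_j(h)v_j$, where $y_j(h)=hx_j(h)h^{-1}$ has entries in $C_m$. Applying $h$ gives
$$f(h)\,hv'=\sum_jy_j(h)\,hv_j.$$
Hence $C(V')C_m\subset C(V)C_m$. By Peter–Weyl, this is the assertion for $E=F^{\oplus m}$. The general case follows from $\Lambda(E\oplus E')=\Lambda E\otimes\Lambda E'$. ∎

The third lemma adapts the Koszul argument of Špenko–Van den Bergh [SVdB]; see also [HLS]. Let $N$ be a representation of $H$ and let $M'\to N/\!/H$ be affine étale. Put $N'=N\times_{N/\!/H}M'$ and $Z=[N'/H]$. Fix a representation $V\ne0$ having $\Lambda N^*$ as a tensor factor.

Call a vector bundle $\mathcal V$ on $Z$ *bounded* if, for every $y\in N'(\mathbb C)$ and every cocharacter $\lambda$ of $H$ fixing $y$, the $\lambda$-weights of $\mathcal V_y$ are at most the largest $\lambda$-weight of $V$. For example, $V^\sharp\otimes\mathcal O$ is bounded.

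**Lemma 5.3.** *Every perfect complex $F$ on $Z$ lies in a triangle $F'\to F\to F''$ with $F'\in\langle V^\sharp\otimes\mathcal O\rangle$ and $\operatorname{RHom}(\mathcal V,F'')=0$ for all bounded $\mathcal V$. In particular, every bounded bundle lies in $\langle V^\sharp\otimes\mathcal O\rangle$.*

*Proof.* The last assertion follows from the first, since for bounded $F$ the map $F\to F''$ is zero. By orthogonality the triangle is functorial when it exists, and the complexes admitting one form a thick subcategory.

Let $\nu:[N'/H^\circ]\to Z$ be the finite étale cover. The functor $\nu^*$ preserves boundedness. Induction from $H^\circ$ preserves the property of having weights in $P(V)$. Finally, $F$ is a summand of $\nu_*\nu^*F$. So, keeping $N'$, we may assume $H$ connected. It then suffices to treat $F=V(\chi)\otimes\mathcal O$, where $V(\chi)$ is irreducible of highest weight $\chi$.

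Let $W$ be the Weyl group, $\rho$ the half-sum of positive roots, and $B$ the Borel subgroup with the negative roots. Fix a rational $W$-invariant inner product on the weight space. Put $Q=P(V)+\operatorname{conv}(W\rho)$, with support function $h_Q$. Testing on dominant functionals shows that a dominant $\chi$ lies in $P(V)$ if and only if $\chi+\rho\in Q$.

We induct on $d(\chi)=\operatorname{dist}(\chi+\rho,Q)$, which takes finitely many values below any bound. If $d(\chi)=0$, take $F'=F$.

Otherwise, let $p\in Q$ be nearest to $\chi+\rho$, and put $\lambda=\chi+\rho-p$. Then $\lambda/|\lambda|$ is the unique unit vector $u$ maximizing $\langle u,\chi+\rho\rangle-h_Q(u)$. Replacing $u$ by its dominant conjugate does not decrease this quantity, so $\lambda$ is dominant. It is also rational, so a positive multiple is a cocharacter.

Let $I\subset N^*$ be the sum of the weight spaces that are negative on $\lambda$. It is $B$-stable. Let $N'_\lambda\subset N'$ be its zero locus. With $q:[N'/B]\to Z$ the projection, put
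$$K=Rq_*(\chi\otimes\mathcal O_{N'_\lambda}).$$

*The complex $K$ is right orthogonal to every bounded $\mathcal V$.* The ring $\mathcal O(N'_\lambda)$ has nonnegative $\lambda$-weights. At every $\lambda$-fixed point, the weights of $\mathcal V^\vee\otimes\chi$ are at least
$$\langle\lambda,\chi\rangle-h_{P(V)}(\lambda)=\langle\lambda,\chi+\rho\rangle-h_Q(\lambda)=|\lambda|^2>0.$$
By graded Nakayama, $\Gamma(N'_\lambda,\mathcal V^\vee)\otimes\chi$ has only positive weights. The dual of the nilradical of $\operatorname{Lie}B$ has nonnegative weights. So the Chevalley–Eilenberg complex of this module has no torus invariants. Its $B$-cohomology, which is $\operatorname{RHom}(\mathcal V,K)$, therefore vanishes.

*The inductive step.* Apply Borel–Weil–Bott to the Koszul resolution of $\mathcal O_{N'_\lambda}$. It exhibits $K$ as an iterated extension of one copy of $V(\chi)\otimes\mathcal O$ and of shifts of bundles $V(\chi')\otimes\mathcal O$. Here $\chi'+\rho\in W(\chi+\rho+\beta)$, and $\beta$ is the sum of a nonempty subfamily of the weights of $I$. It suffices to show $d(\chi')<d(\chi)$.

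The polytope $Q$ has the Minkowski summand $P(\Lambda N^*)=\sum_j[0,\beta_j]$, where the $\beta_j$ are the weights of $N^*$. Since $p$ maximizes $\lambda$ on $Q$, its component in $[0,\beta_j]$ is zero whenever $\langle\lambda,\beta_j\rangle<0$. Hence $p+\beta\in Q$, and this point has distance $|\lambda|$ from $\chi+\rho+\beta$. It is not the nearest point of $Q$, because it does not maximize $\lambda$. Thus $d(\chi')<|\lambda|=d(\chi)$. ∎

## 6. Patching

This section adapts the $K$-theoretic proof of Gabber's affine theorem [Ga1, Ho2].

Let $Y$ be of finite type over $\mathbb C$, with affine diagonal and affine good moduli space $M$. Below, $M'$ is affine, flat and of finite type over $M$. We use two standard facts.

**(i)** For perfect complexes $P,Q$ on $Y_{M'}$, the condition $Q\in\langle P\rangle$ is flat-local on $M'$. By compactness, it says that the map $\operatorname{RHom}(P,Q)\otimes^L_{\operatorname{REnd}P}P\to Q$ is an isomorphism, and this map commutes with flat base change.

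**(ii)** If $P$ is a vector bundle, then $\langle P\rangle\simeq\operatorname{Perf}(\operatorname{End}P)$. Since bundles are projective, every bundle in $\langle P\rangle$ is a summand of some $P^{\oplus k}$.

Fix perfect complexes $\mathcal G$ and $F\in\langle\mathcal G\rangle$ on $Y$, and put $\mathcal D(M')=\langle\mathcal G_{M'}\rangle$. Call a vector bundle $P$ on $Y_{M'}$ *good* if $\langle P\rangle=\mathcal D(M')$ and $[P]=m[F]$ in $K_0(\mathcal D(M'))$ for some $m>0$.

**Lemma 6.1.** *If good bundles exist on an affine étale cover of $M$, then a good bundle exists on some finite locally free cover of $M$.*

*Proof.* Pullbacks of good bundles are good. By (F4), we may assume that good bundles exist Zariski locally on $M$.

Consider the set of $f\in\mathcal O(M)$ for which $M_f$ carries a good bundle. It is closed under multiples and generates the unit ideal, so it suffices to show that it is closed under sums. After localizing at a sum, we must treat the following case: $M=M_1\cup M_2$ is a union of two principal opens with good bundles $P_1,P_2$. Taking multiples, assume both have the same $m$.

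On $M_{12}=M_1\cap M_2$, the algebra $A=\operatorname{End}(P_1|_{M_{12}})$ is finite over $\mathcal O(M_{12})$. By (ii), $P_2|_{M_{12}}$ corresponds to a finitely generated projective $A$-module stably isomorphic to $A$. Bass's cancellation theorem [Ba, IV §3] says that, for $k>\dim M$, a module stably isomorphic to $A^k$ is isomorphic to $A^k$. After taking multiples, there is thus an isomorphism $\theta:P_1|_{M_{12}}\cong P_2|_{M_{12}}$. The glued bundle $P_\theta$ generates $\mathcal D(M)$ by (i).

It remains to correct its class. We have $\mathcal D(M')=\operatorname{Perf}(\operatorname{REnd}\mathcal G\otimes_{\mathcal O(M)}\mathcal O(M'))$. Zariski descent for $K$-theory [CMNN, Appendix A] therefore gives an exact sequence
$$K_1(\mathcal D(M_{12}))\xrightarrow{\partial}K_0(\mathcal D(M))\to K_0(\mathcal D(M_1))\oplus K_0(\mathcal D(M_2)).$$
With the appropriate sign for $\partial$, changing a gluing map by an automorphism $u$ changes the class of the glued bundle by $\partial[u]$. This follows from naturality of the map from the groupoid of objects to the $K$-theory space.

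By exactness and (ii), $m[F]-[P_\theta]=\partial[u]$ for an automorphism $u$ of some $P_1^{\oplus k}|_{M_{12}}$. Glue $P_1^{\oplus k}$ to $P_2^{\oplus k}$ by $\theta^{\oplus k}\circ u^k$. The result has class $k[P_\theta]+k\partial[u]=km[F]$, so it is good. ∎

## 7. Proof of Theorem C in characteristic zero

Only case 1 remains. Let $X=[U/G]$, and let $\alpha\in H^2(X,\mathbb G_m)$ satisfy $n\alpha=0$.

**Step 0: reduction to smooth $U$ over $\mathbb C$, with $G=\mathrm{GL}_r$.** Embed $G$ in $\mathrm{GL}_r$ and replace $U$ by the affine scheme $U\times^G\mathrm{GL}_r$. So assume $G=\mathrm{GL}_r$. By a limit argument, assume that $U$ is of finite type over $\mathbb Q$. A twisted bundle over $\mathbb C$ spreads out and specializes to one over a number field, which suffices. So we may work over $\mathbb C$.

Embed $U$ as a closed invariant subscheme of a representation $\mathbb A$. Let $\pi_{\mathbb A}:[\mathbb A/G]\to\mathbb A/\!/G$ be the good moduli space. Then $M=U/\!/G$ is closed in $\mathbb A/\!/G$. Over a geometric point of $M$, the fibres of $\pi$ and $\pi_{\mathbb A}$ have the same closed point. Theorem A and the Kummer sequence give
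$$(\tau_{\le2}R\pi_{\mathbb A*}\mu_n)|_M\cong\tau_{\le2}R\pi_*\mu_n.$$
Apply (F3) to the henselization of $\mathbb A/\!/G$ along $M$. It shows that a lift of $\alpha$ to $H^2(X,\mu_n)$ extends to the base change of $[\mathbb A/G]$ to an affine étale neighbourhood of $M$. Replacing $X$ by this base change, we may assume that $U$ is smooth.

Let $Y\to X$ be the gerbe of $\alpha$, and let $\mathcal E$ be the pullback to $Y$ of the tautological bundle on $BG$. Since $Y$ is smooth, coherent sheaves on it are perfect. We use $K_0$ of perfect complexes, and we regard representations of $G$ as bundles on $Y$.

**Step 1: a twisted $K$-class.** The stack $p:Y_T=Y\times_{BG}BT\to Y$ parametrizes decompositions of $\mathcal E$ into ordered lines $\ell_1,\dots,\ell_r$. It is open in the $r$-fold fibre power of $\mathbb P(\mathcal E)$, and $S_r$ acts on it over $Y$. By Theorem B for $[U/T]$, it carries a twisted bundle $E_0$ of nowhere zero rank.

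Extend $E_0$ to a twisted coherent sheaf on that fibre power. Beilinson's resolution of the diagonal gives
$$[E_0]=\sum_ap^*\kappa_a\cdot[\ell_1^{a_1}\cdots\ell_r^{a_r}]$$
for finitely many twisted classes $\kappa_a\in K_0(Y)$. Symmetric Laurent polynomials in the $\ell_j$ come from virtual representations of $G$. Summing over $S_r$ therefore gives a twisted class $\kappa\in K_0(Y)$ with
$$p^*\kappa=\Big[\bigoplus_{w\in S_r}w^*E_0\Big].\tag{3}$$
In particular, $\kappa$ has positive rank everywhere.

**Step 2: making the class locally effective.** Consider a chart (F2) for $Y$, centred at a closed point $y$. Every bundle $\mathcal V$ on the chart becomes isomorphic to $\mathcal V_y\otimes\mathcal O$ after shrinking $M'$: lift the identity at $y$, and remove the image of the locus where the lift is not invertible. Also, $\kappa$ is a difference of bundles on the chart.

We can thus cover $M$ by finitely many affine étale charts $M_i$, with groups $H_i$ and normal spaces $N_i$, on which $\mathcal E$ and $\kappa$ are pulled back from $BH_i$. The homomorphism $H_i\to G$ has kernel the inertial $\mathbb G_m$, which acts trivially on $N_i$. Every representation of $H_i/\mathbb G_m$ is a summand of the restriction of a representation of $G$.

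The fibre of $p$ over $BH_i$ is $[(G/T)/H_i]$. By (3) and Lemma 5.1, there is a $k$ such that $\kappa\cdot[L_k]$ restricts to the class of a representation of each $H_i$. Choose a representation $E_1$ of $G$ whose restriction to each $H_i$ contains $N_i^*$. Replace $\kappa$ by $\kappa\cdot[L_k\otimes\Lambda E_1]$. Then
$$\kappa|_{M_i}=[V_i\otimes\mathcal O]\quad\text{in }K_0(Y_{M_i}),\tag{4}$$
where $V_i\ne0$ has $\Lambda N_i^*$ as a tensor factor. Since $\kappa$ is twisted, so is $V_i\otimes\mathcal O$.

**Step 3: projecting the class.** By (4), boundedness on a chart depends only on the restrictions of $\kappa$ along maps $B\mathbb G_m\to Y$. It is therefore independent of the chart. By Lemma 5.3, the categories $\langle V_i^\sharp\otimes\mathcal O\rangle$ agree on overlaps.

The functors $F\mapsto F'$ of that lemma are right adjoint to the inclusions of these categories. They commute with étale base change, which preserves the vanishing of $\operatorname{RHom}(V_i^\sharp\otimes\mathcal O,F'')$. By étale descent for the stable $\infty$-category of perfect complexes, they glue to an exact endofunctor $\operatorname{pr}$ of $\operatorname{Perf}(Y)$.

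Choose a perfect complex $F_0$ of class $\kappa$. Applying $\operatorname{pr}$ to (4) gives
$$[\operatorname{pr}F_0|_{M_i}]=[V_i\otimes\mathcal O]\quad\text{in }K_0\langle V_i^\sharp\otimes\mathcal O\rangle.\tag{5}$$

We also need a global generator. Let $j_i:Y_{M_i}\to Y$ be the projection, which is affine and étale. The bundle $V_i^\sharp\otimes\mathcal O$ is a summand of $j_i^*j_{i*}(V_i^\sharp\otimes\mathcal O)$. It is therefore a summand of $j_i^*\mathcal G_i$ for some coherent subsheaf $\mathcal G_i\subset j_{i*}(V_i^\sharp\otimes\mathcal O)$. Then $\mathcal G_0=\operatorname{pr}(\bigoplus_i\mathcal G_i)$ generates $\langle V_i^\sharp\otimes\mathcal O\rangle$ on every chart.

**Step 4: conclusion.** The inertial $\mathbb G_m$ has weight one on $V_i$ and on $V_i^\sharp$, so it acts trivially on $\operatorname{Hom}(V_i,V_i^\sharp)$. By Lemma 5.2, there is a single representation $E$ of $G$ such that, for all $i$, the representations $V_i\otimes\Lambda E$ and $V_i^\sharp\otimes\Lambda E$ have the same irreducible constituents. Put
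$$\mathcal G=\mathcal G_0\otimes\Lambda E,\qquad F=\operatorname{pr}F_0\otimes\Lambda E,\qquad P_i=V_i\otimes\Lambda E\otimes\mathcal O.$$
Then $\langle P_i\rangle=\langle\mathcal G_{M_i}\rangle$, and $F\in\langle\mathcal G\rangle$ by §6(i). Tensoring (5) with $\Lambda E$ gives $[P_i]=[F]$ in $K_0\langle\mathcal G_{M_i}\rangle$. So each $P_i$ is good.

By Lemma 6.1, there is a good bundle $P$ over a finite locally free cover $M'\to M$. Over $M'\times_MM_i$, it generates the same thick category as $P_i$. It is therefore twisted and of nowhere zero rank. Pushing it forward along $Y_{M'}\to Y$ shows that $\alpha\in\mathrm{Br}(X)$. ∎

## References

* [Ac] N. Achenjang, *On Brauer groups of tame stacks*, arXiv:2410.06217.
* [Al] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).
* [AHR1] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).
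* [AHR2] J. Alper, J. Hall, D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162.
* [Ba] H. Bass, *Algebraic K-theory*, Benjamin, 1968.
* [BHM] D. Bragg, J. Hall, S. Mathur, *Unipotent morphisms*, Geom. Topol. 30 (2026).
* [CMNN] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent in algebraic K-theory and a conjecture of Ausoni–Rognes*, J. Eur. Math. Soc. 22 (2020).
* [dJ] A. J. de Jong, *A result of Gabber*, preprint.
* [El] R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. ÉNS 6 (1973).
* [Ga1] O. Gabber, *Some theorems on Azumaya algebras*, Lecture Notes in Math. 844 (1981).
* [Ga2] O. Gabber, *Affine analog of the proper base change theorem*, Israel J. Math. 87 (1994).
* [GHM] F. Gallardo, F. Hernandez, S. Mathur, *Azumaya algebras on abelian torsors*, arXiv:2612.35676.
* [HR] J. Hall, D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. 153 (2017).
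* [HLS] D. Halpern-Leistner, S. Sam, *Combinatorial constructions of derived equivalences*, J. Amer. Math. Soc. 33 (2020).
* [Ho1] R. Hoobler, *Brauer groups of abelian schemes*, Ann. Sci. ÉNS 5 (1972).
* [Ho2] R. Hoobler, *When is Br(X) = Br′(X)?*, Lecture Notes in Math. 917 (1982).
* [KV] A. Kresch, A. Vistoli, *On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map*, Bull. London Math. Soc. 36 (2004).
* [Lo] R. Lopez, *The Brauer group of BG and gerbe structures of moduli spaces*, arXiv:2601.05370.
* [Ma] S. Mathur, *The resolution property via Azumaya algebras*, arXiv:1711.04871.
* [Me] L. Meier, *Computing Brauer groups via coarse moduli*, preprint.
* [OO] N. Olander, M. Olsson, *Gerbes for trigonalizable group schemes*, arXiv:2508.21218.
* [S1] M. Shin, *The cohomological Brauer group of a torsion $\mathbb G_m$-gerbe*, arXiv:1805.00590.
* [S2] M. Shin, *The Br = Br′ question for some classifying stacks*, arXiv:2109.02758.
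* [Si] B. Simon, *The classical limit of quantum partition functions*, Comm. Math. Phys. 71 (1980).
* [St] *The Stacks Project*.
* [SVdB] Š. Špenko, M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. 210 (2017).
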